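\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\un}{\mathbf{1}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}


\title[A short proof of Brunet-Derrida behavior]{A short proof of Brunet-Derrida behavior for branching-selection particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\'erard and Gou\'er\'e proved that the speed of a branching random walk in which only the $N$ rightmost particles are retained differs from its large-$N$ limit by $(\chi+o(1))(\log N)^{-2}$, with an explicit constant $\chi$. We give a short, self-contained proof of their theorem under the original assumptions, with an error term $O(\log\log N/(\log N)^{3})$. We add an independent random mark to each position and follow the expected maximum of the marked positions. For two explicit laws of the mark, the drift of this quantity over a single step can be bounded uniformly in the configuration, and this bounds the speed from both sides. No estimate on killed branching random walks is needed.
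\end{abstract}

\maketitle

\section{Introduction}

\subsection{Brunet-Derrida behavior}

Consider a population on the line which reproduces with random displacements, and which is cut back to its $N$ rightmost members after each generation. Such a population travels at a deterministic speed $v_N$. Brunet and Derrida~\cite{BruDer1, BruDer2} predicted that $v_N$ approaches its limit only at the rate $(\log N)^{-2}$. Their argument replaces the particles by a deterministic front equation of F-KPP type, cut off at height $1/N$. The leading edge of the front is then an exponential multiplied by one arch of a sine, of width proportional to $\log N$, and the curvature of this arch produces the shift in speed.

The prediction was proved by B\'erard and Gou\'er\'e~\cite{BerGou}, by a less direct route. They couple the system with $N$ independent branching random walks, control it over about $(\log N)^3$ generations, and rely on the asymptotics obtained by Gantert, Hu and Shi~\cite{GanHuShi} for the probability of survival above a line of nearly critical slope. In this paper we compare the particle system directly with the deterministic front equation, one generation at a time.

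\subsection{Main result}\label{ss:main}

Fix a probability distribution $p$ on $\R$. One step of the system with $N$ particles has two stages.
\begin{itemize}
\item Branching: every particle gives way to two children, whose displacements from their parent are independent with law $p$.
\item Selection: the $N$ leftmost of the $2N$ children are discarded.
\end{itemize}
Write $\Lambda(t):=\log\int e^{tx}\,dp(x)$. The assumptions are those of~\cite{BerGou}:
\begin{itemize}
\item[(A1)] $\Lambda(-t)<+\infty$ for some $t>0$;
\item[(A2)] $\zeta:=\sup\{t\geq 0;\ \Lambda(t)<+\infty\}$ is positive;
\item[(A3)] some $t^*\in(0,\zeta)$ satisfies $t^*\Lambda'(t^*)-\Lambda(t^*)=\log 2$.
\end{itemize}
Set
$$v(p):=\Lambda'(t^*),\qquad \chi(p):=\tfrac{\pi^2}{2}\,t^*\Lambda''(t^*).$$
Since (A3) rules out Dirac masses, $\chi(p)>0$. The speed $v_N(p)$ is the common limit of the positions of the rightmost and leftmost particles at time $n$, divided by $n$. Its existence is proved in Proposition~\ref{p:speed}.

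\begin{theorem}\label{t:BD}
Under (A1)-(A2)-(A3), as $N\to+\infty$,
\begin{equation}\label{e:BD}
v(p)-v_N(p)=\frac{\chi(p)}{(\log N)^{2}}+O\left(\frac{\log\log N}{(\log N)^{3}}\right).
\end{equation}
In particular, $v_\infty(p):=\lim_N v_N(p)$ equals $v(p)$, and $v_\infty(p)-v_N(p)\sim\chi(p)(\log N)^{-2}$.
\end{theorem}

The last sentence is Theorem~1 of~\cite{BerGou}. Assumption (A1) is used only to ensure that $p$ has a finite first moment. The only substantial result we quote is Kingman's theorem, which serves to define the speed.

\subsection{Credits}

The closest earlier work is a second paper of B\'erard and Gou\'er\'e~\cite{BerGou2}. Inspired by Mueller, Mytnik and Quastel~\cite{MueMytQua}, they reprove the estimate of~\cite{GanHuShi} for \emph{bounded} steps, by building sub- and super-solutions of a convolution equation out of exponentials and sines. Combined with the comparison argument of~\cite{BerGou}, which draws on ideas of Pemantle~\cite{Pem}, this gives another proof of the speed asymptotics in the bounded case. That paper also has quantitative estimates, and we claim no novelty for the error term in~\eqref{e:BD} when the steps are bounded. Mallein~\cite{Mal} extended the theorem to general reproduction laws, following the methods of~\cite{GanHuShi} and~\cite{BerGou}.

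The shape of our test functions comes from~\cite{BruDer1}, and their use as sub- and super-solutions from~\cite{BerGou2}. Proposition~\ref{p:speed} and the argument for it are from~\cite{BerGou}. Adding independent marks to the last generation of a branching random walk is a probabilistic reading of McKean's product formula~\cite{McK}, and is studied for its own sake by Bandyopadhyay and Ghosh~\cite{BanGho}. For the associated distributional equations, see~\cite{AldBan, JonShn}. With Gumbel marks, the expected marked maximum is $\log\sum_i e^{x_i}$ up to a constant, a quantity which locates the front in the solvable models of~\cite{BruDerMueMun, ComQuaRam}.

To our knowledge, two ingredients are new. The main one is Proposition~\ref{p:compare}, which turns sub- and super-solutions directly into bounds on $v_N$. It replaces the coupling with independent trees, the counting of good vertices and the regeneration argument of~\cite{BerGou}. It also removes the survival probability from the proof, and with it the small deviation and second moment estimates of~\cite{GanHuShi} and the fixed point analysis of~\cite{BerGou2}. The other ingredient is to add a small constant to the sine (Lemma~\ref{l:sine}). A Taylor expansion then replaces the search for exact complex exponents in~\cite{BerGou2}, and the resulting slack absorbs both the nonlinearity and the unbounded steps.

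\subsection{Organization of the paper}

Section~\ref{s:not-def} fixes the notation. Section~\ref{s:elementary} establishes the existence of the speed and the comparison principle, and Section~\ref{s:linear} contains the one analytic estimate we need. The lower and upper bounds on $v(p)-v_N(p)$ are proved in Sections~\ref{s:lower} and~\ref{s:upper}. Section~\ref{s:discussion} consists of remarks that are not used in the proof.

\section{Notations and definitions}\label{s:not-def}

In this section and the next, the steps have an arbitrary law $q$ with finite first moment, and $Z$ denotes a random variable with law $q$. Later, $q$ will be an affine image of $p$.

\subsection{Particle systems on $\R$}

A configuration is a vector $x=(x_1\geq\cdots\geq x_N)$. Given i.i.d.\ steps $(Z_{i,j})_{1\leq i\leq N,\,j=1,2}$ with law $q$, the next configuration $x'$ consists of the $N$ largest of the numbers $x_i+Z_{i,j}$. Ties are broken according to the labels $(i,j)$. We put $D:=\sum_{i,j}|Z_{i,j}|$.

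Iterating with independent steps, from a deterministic configuration $X_0$, defines the Markov chain $(X_n)_{n\geq0}$. The value of $D$ for the transition from time $n$ to time $n+1$ is denoted by $D_n$.

\subsection{Marks}

A \emph{mark} is a random variable $\xi$ with values in $[-\infty,+\infty)$. Its \emph{tail} is the function $u(z):=\P(\xi\geq z)$, $z\in\R$. Every non-increasing, left-continuous function $u:\R\to[0,1]$ which tends to $0$ at $+\infty$ is the tail of a mark. Define
$$Qu(z):=\E\,u(z-Z),\qquad Tu:=1-(1-Qu)^2=2Qu-(Qu)^2 .$$
The map $T$ is the discrete front equation associated with $q$.

Given a configuration $x$, give each of its $2N$ children a copy $\xi_{i,j}$ of $\xi$. These copies are independent of each other and of the steps, and play no part in the selection. The largest marked position among \emph{all} the children is
\begin{equation}\label{e:M}
M:=\max_{1\leq i\leq N}(x_i+\eta_i),\qquad\text{where }\eta_i:=\max_{j=1,2}(Z_{i,j}+\xi_{i,j}).
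\end{equation}
The $\eta_i$ are i.i.d.\ with tail $Tu$. Moreover, conditionally on the steps, the marks of the $N$ survivors are i.i.d.\ copies of $\xi$.

\section{Elementary properties of the model}\label{s:elementary}

\subsection{Existence of the speed}

\begin{prop}\label{p:speed}
There is a real number $v_N(q)$, non-decreasing in $N$, such that for every $X_0$ both $n^{-1}\max X_n$ and $n^{-1}\min X_n$ converge to $v_N(q)$, almost surely and in $L^1$.
\end{prop}

\begin{proof}
For fixed steps, the map $x\mapsto x'$ preserves the coordinatewise order and commutes with translations. Restart the system at time $m$ with all particles at $0$, using the same steps, and let $S_{m,n}$ be its maximum at time $n\geq m$. Then
$$S_{0,n}\leq S_{0,m}+S_{m,n},\qquad |S_{m,n}|\leq D_m+\cdots+D_{n-1}.$$
The array $(S_{m,n})$ is thus subadditive, stationary and ergodic under the time shift, and satisfies $\E|S_{0,n}|\leq n\E D$. By Kingman's theorem~\cite{Kin}, $S_{0,n}/n$ converges a.s.\ and in $L^1$ to a finite constant $v_N(q)$. Any $X_0$ lies between two translates of the zero configuration, so $n^{-1}\max X_n$ has the same limit.

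If at least $m$ particles are at or above $y$ at time $n$, then at least $\min(2m,N)$ are at or above $y-D_n$ at time $n+1$. Hence, fixing $k$ with $2^k\geq N$,
$$\max X_n-(D_n+\cdots+D_{n+k-1})\leq\min X_{n+k}\leq\max X_{n+k}.$$
Since $D_n/n\to0$ a.s.\ and in $L^1$, the statement about the minimum follows.

Finally, run the systems with $N$ and $N+1$ particles from $0$, with the same steps for $i\leq N$. By induction, the $N$ rightmost particles of the larger system dominate the smaller system, so $v_N(q)\leq v_{N+1}(q)$.
\end{proof}

\subsection{Comparison with the map $T$}

\begin{prop}\label{p:compare}
Let $\xi$ be a mark with tail $u$.
\begin{itemize}
\item[(i)] If $\xi$ is bounded, then
$$v_N(q)\leq N\int_\R\big(Tu(z)-u(z)\big)^+dz.$$
\item[(ii)] If $Tu\geq u$, and if $\xi\leq L$ a.s.\ for some $L\in\R$, then, with $\rho:=\P(\xi=L)$,
$$v_N(q)\geq-2N\,\E|Z|\,(1-\rho)^{N-1}.$$
\end{itemize}
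\end{prop}

\begin{proof}
Let $\xi_1,\ldots,\xi_N$ be independent copies of $\xi$, and recall~\eqref{e:M}.

(i) Let $\Phi(x):=\E\max_i(x_i+\xi_i)$. Discarding children can only lower the marked maximum, so $\E\Phi(x')\leq\E M$. For numbers in $[0,1]$ one has $\prod a_i-\prod b_i\leq\sum(a_i-b_i)^+$. Therefore
\begin{align*}
\E\Phi(x')-\Phi(x)&\leq\int_\R\Big[\prod_i\big(1-u(z-x_i)\big)-\prod_i\big(1-Tu(z-x_i)\big)\Big]dz\\
&\leq N\int_\R(Tu-u)^+dz .
\end{align*}
This holds for every $x$, and $\Phi(x)-\max x$ is bounded. Sum over $n$ steps, divide by $n$, and apply Proposition~\ref{p:speed}.

(ii) As $T$ commutes with translations, we may assume that $L=0$. This time we put a floor at the leftmost particle:
$$\Psi(x):=\E\big[\max_i(x_i+\xi_i)\vee\min x\big].$$
Clearly $\min x\leq\Psi(x)\leq\max x$. A discarded child lies at or below $\min x'$ and its mark is non-positive, so restoring it changes nothing. Hence
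$$\E\Psi(x')=\E[M\vee\min x'].$$
On the other hand, $Tu\geq u$ says that $\eta_i$ stochastically dominates $\xi_i$. By independence,
$$\Psi(x)\leq\E[M\vee\min x].$$
It remains to compare the two floors. Let $B$ be the event that $\eta_i<0$ for all $i$. Outside $B$ we have $M\geq\min x$, and in all cases $\min x'\geq\min x-D$. Thus
$$M\vee\min x'\geq(M\vee\min x)-D\un_B .$$
Now $\P(\eta_k<0)=1-Tu(0)\leq1-\rho$, and $Z_{i,j}$ is independent of $(\eta_k)_{k\neq i}$. This gives $\E[|Z_{i,j}|\un_B]\leq\E|Z|(1-\rho)^{N-1}$, whence
$$\E\Psi(x')-\Psi(x)\geq-2N\,\E|Z|\,(1-\rho)^{N-1}$$
for every $x$. We conclude as in (i).
\end{proof}

\section{An estimate for the linearized map}\label{s:linear}

Let $Y$ have the image law of $p$ under $x\mapsto t^*(x-v(p))$. Assumption (A3) reads $2\E e^Y=1$, so $d\tP:=2e^Yd\P$ is a probability measure. Differentiating $\Lambda$ at $t^*$ gives
$$\tE Y=0,\qquad\tE Y^2=(t^*)^2\Lambda''(t^*)=:2a>0.$$
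Since $0<t^*<\zeta$, we can fix $\alpha>0$ such that $\tE e^{\alpha|Y|}<+\infty$.

The construction depends on a single large parameter $\ell$, the width of the arch. Put
$$\omega:=\pi/\ell,\qquad b:=3\alpha^{-1}\log\ell,\qquad Z:=Y+a\omega^2 .$$
Note that $b\to+\infty$ and $\omega b\to0$ as $\ell\to+\infty$. From now on $q$ is the law of $Z$. Implicit constants, and the meaning of ``large'', depend only on $p$. An increasing affine map of the steps acts in the same way on the speed, and $a\pi^2=t^*\chi(p)$, so
\begin{equation}\label{e:affine}
v(p)-v_N(p)=\frac{\chi(p)}{\ell^2}-\frac{v_N(q)}{t^*}.
\end{equation}
We shall apply the linear part $2Q$ of $T$ to functions of the form $f(z)=e^{-z}H(z)$, with $H$ bounded. For these,
\begin{equation}\label{e:K}
2Qf(z)=e^{-z}KH(z),\qquad\text{where }KH(z):=e^{a\omega^2}\,\tE H(z-Z).
\end{equation}
Finally, let
$$h_\pm(z):=\sin(\omega z)\pm\sin(\omega b).$$

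\begin{lemma}\label{l:sine}
For all large $\ell$, all measurable $H:\R\to[0,2]$ and all $z\in\R$:
\begin{itemize}
\item[(i)] if $H\leq h_-$ on $[z-b,z+b]$, then $KH(z)\leq h_-(z)$;
\item[(ii)] if $H\geq h_+$ on $[z-b,z+b]$, then $KH(z)\geq h_+(z)+2\omega^3$.
\end{itemize}
\end{lemma}

\begin{proof}
By Taylor's formula, $\tE e^{-i\omega Y}=1-a\omega^2+O(\omega^3)$, so that $e^{a\omega^2}\tE e^{-i\omega Z}=1+O(\omega^3)$. Multiply by $e^{i\omega z}$ and take imaginary parts: $K$ changes the function $\sin(\omega z)$ by $O(\omega^3)$, uniformly in $z$. Since $K$ multiplies constants by $e^{a\omega^2}$,
$$Kh_\pm(z)=h_\pm(z)\pm\delta+O(\omega^3),\qquad\text{where }\delta:=(e^{a\omega^2}-1)\sin(\omega b)\sim ab\,\omega^3 .$$
Next, $|H-h_\pm|\leq4$ everywhere, and Markov's inequality gives $\tP(|Z|>b)=O(e^{-\alpha b})=O(\omega^3)$. Therefore $KH(z)\leq Kh_-(z)+O(\omega^3)$ in case (i), and $KH(z)\geq Kh_+(z)-O(\omega^3)$ in case (ii). As $\delta/\omega^3\to+\infty$, both claims follow.
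\end{proof}

In the next two sections, $A:=8+18/\alpha$.

\section{The lower bound}\label{s:lower}

We build a bounded mark for which $Tu\leq u$ holds except far to the right, where $Tu$ is very small.

\begin{proof}[Proof of the lower bound in~\eqref{e:BD}]
For large $\ell$ we have, on $[2b,\ell-2b]$,
$$h_-\geq\sin(2\omega b)-\sin(\omega b)\geq\omega\geq h_-',$$
because $\sin(2\omega b)-\sin(\omega b)\sim\omega b$. Hence $g(z):=e^{-z}h_-(z)$ is positive and non-increasing on this interval, and $g(3b)\geq\omega e^{-3b}$. It follows that
$$u(z):=\begin{cases}1,& z<3b,\\ g(z)/g(3b),& 3b\leq z\leq\ell-2b,\\ 0,& z>\ell-2b,\end{cases}$$
is the tail of a bounded mark. The function $H(z):=g(3b)e^zu(z)$ takes values in $[0,1]$. It equals $h_-$ on $[3b,\ell-2b]$, and it is at most $h_-$ on $[2b,3b]$ by the monotonicity of $g$. By~\eqref{e:K},
$$Tu(z)\leq2Qu(z)=e^{-z}KH(z)/g(3b).$$
For $3b\leq z\leq\ell-3b$, Lemma~\ref{l:sine}(i) therefore gives $Tu(z)\leq u(z)$. The same inequality is trivial for $z<3b$, where $u=1$. For $z>\ell-3b$ we simply use $KH\leq e^{a\omega^2}\leq2$. Altogether,
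$$\int_\R(Tu-u)^+dz\leq\frac{2e^{3b-\ell}}{g(3b)}\leq\frac{2e^{6b-\ell}}{\omega}\leq\ell^{1+18/\alpha}e^{-\ell}.$$
Choose $\ell:=\log N+A\log\log N$. Proposition~\ref{p:compare}(i) yields
$$v_N(q)\leq\ell^{1+18/\alpha}(\log N)^{-A}=O\big((\log N)^{-7}\big),$$
and so, by~\eqref{e:affine},
$$v(p)-v_N(p)\geq\frac{\chi(p)}{(\log N+A\log\log N)^2}-O\big((\log N)^{-7}\big).$$
Expanding the right-hand side gives the lower bound.
\end{proof}

\section{The upper bound}\label{s:upper}

We now build a mark for which $Tu\geq u$, and whose largest value has probability much greater than $1/N$.

\begin{proof}[Proof of the upper bound in~\eqref{e:BD}]
Let $\ell$ be large and $I:=[-b,\ell+b]$. The function $h_+$ is non-negative on $I$, vanishes at its endpoints, and is negative on the rest of $[-2b,\ell+2b]$. Set
$$H:=(h_++\omega^3)\un_I,\qquad g(z):=\tfrac14\omega^3e^{-b-z}H(z).$$
Then $0\leq H\leq2$ and $0\leq g\leq\omega^3/2$ on $\R$, and $H\geq h_+$ on $[-2b,\ell+2b]$. By Lemma~\ref{l:sine}(ii), on $I$,
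$$KH\geq H+\omega^3\geq H(1+g).$$
In view of~\eqref{e:K}, this means that $2Qg\geq g+g^2$ on $I$. The same holds outside $I$, where $g=0$.

To obtain a tail, let $u(z):=\sup_{y\geq z}g(y)$. This function is non-increasing, continuous on $(-\infty,\ell+b]$, and zero beyond. It is thus the tail of a mark $\xi\leq\ell+b$, with
$$\rho:=\P(\xi=\ell+b)=g(\ell+b)=\tfrac14\omega^6e^{-\ell-2b}\geq\ell^{-6-6/\alpha}e^{-\ell}.$$
For $y\geq z$ we have $2Qu(z)\geq2Qu(y)\geq2Qg(y)\geq g(y)+g(y)^2$. Taking the supremum over $y$ gives $Qu\geq w$, where $w:=(u+u^2)/2\leq u$. Since $s\mapsto2s-s^2$ is increasing on $[0,1]$,
$$Tu\geq2w-w^2\geq(u+u^2)-u^2=u .$$
Choose $\ell:=\log N-A\log\log N$. Then $N\rho\geq(\log N)^2$ for large $N$, while $\E|Z|$ stays bounded. Proposition~\ref{p:compare}(ii) yields
$$v_N(q)\geq-2N\,\E|Z|\,e^{-(\log N)^2/2}\geq-O(1/N),$$
and so, by~\eqref{e:affine},
$$v(p)-v_N(p)\leq\frac{\chi(p)}{(\log N-A\log\log N)^2}+O(1/N).$$
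This gives the upper bound, and completes the proof of Theorem~\ref{t:BD}.
\end{proof}

\section{Discussion}\label{s:discussion}

\subsection{Where the cutoff comes from}

The two halves of Proposition~\ref{p:compare} account for the cutoff at $1/N$ postulated in~\cite{BruDer1}. In (i), a defect in the inequality $Tu\leq u$ is paid for once per particle, so defects much smaller than $1/N$ are harmless. In (ii), as soon as the top value of the mark has probability much greater than $1/N$, some survivor almost certainly carries it, and then no discarded child can achieve a larger marked position. In both cases the tail has to descend to about $1/N$. As it decays like $e^{-z}$, this takes a distance $\ell\approx\log N$, and a sine arch of that width costs $\chi(p)\ell^{-2}$ in speed.

\subsection{The next term}

The proof locates the effective width $\ell$ within $A\log\log N$ of $\log N$. Brunet, Derrida, Mueller and Munier~\cite{BruDerMueMun2} predict the value $\log N+3\log\log N$, and Maillard~\cite{Mai} obtained results at this precision for branching Brownian motion with selection, on the time scale $(\log N)^3$. The error term in~\eqref{e:BD} therefore has the predicted order of magnitude. The argument given here does not identify its coefficient.

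\end{document}
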